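\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
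\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title{The Fr\'echet-Stein property for distribution algebras of dagger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued extension of $\Q_p$. We prove that the algebra $D^\dagger(G,K)$ of overconvergent distributions is Fr\'echet-Stein for every saturated $p$-valued group $G$. This was predicted by Lahiri, Sorensen and Strauch, who proved it for a class of equi-$p$-valued groups. The Banach algebras in our presentation are Auslander regular of global dimension $\dim G$, and $D^\dagger(G,K)$ is flat over the Iwasawa algebra.

We then find the exact range of this result. The distribution algebra of an arbitrary affinoid dagger group over $K$ is Fr\'echet-Stein if and only if the identity component of its reduction is unipotent.
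\end{abstract}

\maketitle

\section{Introduction}

Schneider and Teitelbaum \cite{ST03} proved that the locally analytic distribution algebra of a compact $p$-adic Lie group is Fr\'echet-Stein. The abelian category of admissible locally analytic representations rests on this theorem. Lahiri, Sorensen and Strauch \cite{LSS} have developed a variant of the theory in which locally analytic functions are replaced by overconvergent ones. The present paper settles the corresponding finiteness question. Throughout, $K$ is a complete discretely valued extension of $\Q_p$, and $\theta=p^{-1/(p-1)}$.

Let $(G,\omega)$ be a saturated $p$-valued group of rank $d$ in the sense of \cite{Sch11}, with ordered basis $(g_1,\ldots,g_d)$. As in \cite{LSS} we take $\omega$ to be $\Q$-valued. A function $G\to K$ is \emph{overconvergent} if its value at $g_1^{x_1}\cdots g_d^{x_d}$ is given by a power series in $x_1,\ldots,x_d$ that converges on a polydisc of radius greater than one. These functions form the coordinate ring of a dagger group \cite[Prop.~5.4]{LSS}, and their strong dual $D^\dagger(G,K)$ is an algebra under convolution.

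The main result of \cite{LSS} is that $D^\dagger(G,K)$ is Fr\'echet-Stein when all the $\omega(g_i)$ have the same value $\omega_0$ and $2\omega_0>\frac{p}{p-1}$. In that case it is a projective limit of the algebras $D_s(G,K)$ of \cite{ST03}. The authors of \cite{LSS} expect the Fr\'echet-Stein property to hold in general, and they single out the pro-$p$ Iwahori subgroup of $\GL_2$ as an open case. (Many more saturated groups come from Moy--Prasad filtrations \cite{Per26}.) We know of no earlier result beyond the equi-$p$-valued case.

To state our first theorem, put $b_i=g_i-1$ and $\bb^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$. Fix a rational number $c$ with $\frac1{p-1}<c<\min_i\omega(g_i)$. For rational $t\in(0,1]$ consider the Banach space
$$
D_{(t)}=\Big\{\sum_{\alpha\in\N_0^d}d_\alpha\bb^\alpha:\ d_\alpha\in K,\quad |d_\alpha|\,\theta^{|\alpha|}\,p^{-t\sum_i(\omega(g_i)-c)\alpha_i}\longrightarrow0\Big\}.
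$$

\begin{thm}\label{mainone}
For every saturated group $(G,\omega)$ the algebra $D^\dagger(G,K)$ is Fr\'echet-Stein. More precisely:
\begin{itemize}
\item[(1)] Convolution makes $D_{(t)}$ a Noetherian Banach algebra, which is Auslander regular of global dimension $d$.
\item[(2)] The maps $D_{(t)}\to D_{(t')}$ for $t\le t'$ are flat, and $D^\dagger(G,K)\simeq\varprojlim_{t\to0}D_{(t)}$ as topological algebras.
\item[(3)] The map $K[\![G]\!]\to D^\dagger(G,K)$ is flat.
\end{itemize}
\end{thm}

If $\omega(g_i)=\omega_0$ for all $i$, then $D_{(t)}=D_s(G,K)$ with $s^{\omega_0}=\theta p^{-t(\omega_0-c)}$, and we recover \cite[Thm.~1.2]{LSS}. In general, multiplicative norms such as those used there cannot define the topology of $D^\dagger(G,K)$; see Example \ref{heis}.

Every affinoid dagger group $\G$ has a distribution algebra $D^\dagger(\G)$, by \cite[Sect.~4.2]{LSS}, and one may ask whether all of these are Fr\'echet-Stein. They are not, and our second theorem says exactly which ones are. It refers to the reduction $\widetilde\G$, a smooth affine group over the algebraic closure of the residue field (Section \ref{reduction}).

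\begin{thm}\label{maintwo}
Let $\G$ be an affinoid dagger group of dimension $d$ over $K$. The following are equivalent.
\begin{itemize}
\item[(a)] $D^\dagger(\G)$ is a Fr\'echet-Stein algebra.
\item[(b)] The topology of $D^\dagger(\G)$ is defined by submultiplicative seminorms.
\item[(c)] The identity component of $\widetilde\G$ is unipotent.
\item[(d)] Over some finite extension of $K$, the identity component of $\G$ is isomorphic as a dagger space to the closed unit polydisc.
\end{itemize}
When they hold, $D^\dagger(\G)$ has a Fr\'echet-Stein structure with compact transition maps whose Banach algebras are Auslander regular of global dimension $d$.
\end{thm}

In particular the dimension theory of \cite[Sect.~8]{ST03} applies to all these algebras. Theorem \ref{maintwo} covers saturated groups with real-valued $\omega$. It also covers the pro-$p$ Iwahori subgroup of $\GL_n$ over any $p$-adic field with no restriction on $p$, although that group need not be $p$-valuable (Example \ref{iwahori}). We do not treat coefficient fields whose valuation is not discrete.

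The obvious norm on $D_{(t)}$ need not be submultiplicative. We replace it by an equivalent norm, built from divided powers of level $m$, which is submultiplicative and has a commutative Noetherian graded ring. This ring has nilpotent elements, so regularity needs a separate argument.

Several of the tools are borrowed. Divided powers of level $m$, and the method of proving flatness by completing an auxiliary Noetherian ring, are due to Berthelot \cite[Sects.~1 and 3.5]{Ber96}. They were applied to distribution algebras of groups by Emerton \cite[Sect.~5]{Em17} and Huyghe--Schmidt \cite{HS18}. Ardakov and Wadsley \cite[Sect.~3]{AW23} use them for Banach rings of differential operators of varying radius. Moving the radius slightly to obtain a commutative graded ring is a device of \cite[Sect.~4]{ST03}. The estimate for the group law of a saturated group comes from \cite{LSS}, and the degree function in Lemma \ref{weights} is a construction of Rees \cite{Ree56}.

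Sections \ref{banach} and \ref{flatreg} deal with an arbitrary formal group law. Theorem \ref{mainone} is proved in Section \ref{saturated} and Theorem \ref{maintwo} in Section \ref{general}. Section \ref{examples} contains examples and an application to representations.

\section{Notation}

We write $\OO$, $\pi$ and $k$ for the valuation ring, a uniformizer and the residue field of $K$. We normalize $v(p)=1$ and $|x|=p^{-v(x)}$. For tuples we use the notation $|\alpha|=\sum\alpha_i$, $\alpha!=\prod\alpha_i!$ and $\sigma\cdot\alpha=\sum\sigma_i\alpha_i$, and we compare tuples componentwise. The $i$-th unit vector is $\underline i$, and $\one=(1,\ldots,1)$. The coefficient of $T^\beta$ in a series $f$ is $[T^\beta]f$.

\subsection{Rings}
``Noetherian'' and ``flat'' are meant on both sides. An algebra seminorm is one satisfying $\|xy\|\le C\|x\|\|y\|$ for some constant $C$. A Fr\'echet algebra is \emph{Fr\'echet-Stein} if its topology is defined by an increasing sequence of algebra seminorms whose completions are Noetherian with flat transition maps.

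A Noetherian ring $R$ satisfies the \emph{Auslander condition} if $\Ext^j_R(N,R)=0$ whenever $j<i$ and $N$ is a submodule of $\Ext^i_R(M,R)$ for a finitely generated left or right module $M$. It is \emph{Auslander regular} if it also has finite global dimension.

All filtrations are exhaustive, separated, and indexed by a discrete subgroup of $\Q$. We use the following results.
\begin{itemize}
\item[(R1)] A complete filtered ring with Noetherian graded ring is Noetherian. A filtered homomorphism between two such rings is flat if the map of graded rings is flat \cite[Props.~1.1, 1.2]{ST03}.
\item[(R2)] A complete filtered ring satisfies the Auslander condition if its graded ring is commutative, Noetherian and Gorenstein of finite Krull dimension \cite{Bas63}, \cite[Thm.~3.9]{Bj89}.
\item[(R3)] The $\pi$-adic completion of a Noetherian $\OO$-algebra is flat over it \cite[3.2.3]{Ber96}.
\item[(R4)] Finitely generated modules over a Noetherian Banach algebra have a canonical Banach topology. Submodules are closed and module maps are continuous \cite[Prop.~2.1]{ST03}.
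\end{itemize}

\subsection{Dagger groups}
We refer to \cite{GK00} for dagger algebras, and write $\hat A$ for the affinoid completion of $A$. We need three facts from that paper.
\begin{itemize}
\item[(D1)] A map of dagger algebras is bijective if its completion is \cite[Thm.~1.12]{GK00}.
\item[(D2)] A reduced dagger algebra is integrally closed in its completion \cite[Prop.~1.14]{GK00}.
\item[(D3)] Every homomorphism $\hat A_1\to\hat A_2$ can be approximated arbitrarily closely by completions of homomorphisms $A_1\to A_2$ \cite[Lem.~1.15]{GK00}.
\end{itemize}

Let $\G=\Sp(A)$ be an affinoid dagger group with comultiplication $\Delta$. Then $D^\dagger(\G)$ is the strong dual of $A$ with its direct limit topology. It has the jointly continuous product $\lambda\mu=(\lambda\otimes\mu)\circ\Delta$. This construction is given in \cite[Sects.~3, 4]{LSS} for local fields, and the functional analysis used there is valid over any spherically complete field. Concretely, let $x_1,\ldots,x_n$ be the images of the variables under a surjection $K\la X_1,\ldots,X_n\ra^\dagger\to A$. The topology of $D^\dagger(\G)$ is then defined by the norms
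\begin{equation}\label{strong}
|\lambda|_r={\sup}_\alpha\,|\lambda(x^\alpha)|\,r^{-|\alpha|},\qquad r>1.
\end{equation}

\section{Banach algebras attached to a formal group law}\label{banach}

\subsection{Stable radii}
Let $F=(F_1,\ldots,F_d)$ be a $d$-dimensional formal group law over $K$, in variables $X$ and $Y$. Define linear forms on $K[\![Z_1,\ldots,Z_d]\!]$ by $e_\alpha(f)=\alpha!\,[Z^\alpha]f$. Their span $U$ is an algebra under the product dual to $f\mapsto f(F(X,Y))$. Explicitly,
\begin{equation}\label{struct}
e_\alpha e_\beta=\sum_\gamma c_{\alpha\beta}^\gamma e_\gamma,\qquad c_{\alpha\beta}^\gamma=\frac{\alpha!\,\beta!}{\gamma!}\,[X^\alpha Y^\beta]F^\gamma .
\end{equation}
Since $F\equiv X+Y$ modulo terms of degree two, $e_\alpha e_\beta-e_{\alpha+\beta}$ involves only $e_\gamma$ with $|\gamma|<|\alpha|+|\beta|$. The algebra $U$ is the enveloping algebra of the Lie algebra $\fg=\bigoplus_iKe_{\underline i}$ \cite[Part II, Ch.~V, \S6]{Ser92}.

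\begin{defn}
Let $\mu\in\Q^n$ and $\tau\in\Q^d$. A tuple $\Phi=(\Phi_1,\ldots,\Phi_d)$ of series in $K[\![T_1,\ldots,T_n]\!]$ without constant terms is \emph{$(\mu,\tau)$-bounded} if
$$
v([T^\beta]\Phi_i)\ge\mu\cdot\beta-\tau_i\qquad\text{for all $i$ and $\beta$.}
$$
We call $\tau$ \emph{stable} if $F$ is $((\tau,\tau),\tau)$-bounded. We call $\sigma\in\Q^d$ \emph{strictly stable} if $\sigma+\eta\one$ is stable for some rational $\eta>0$.
\end{defn}

For example, $\tau$ is stable if $F$ makes the closed polydisc of polyradius $(p^{\tau_1},\ldots,p^{\tau_d})$ into a group. For $\sigma\in\Q^d$ let $B_\sigma$ be the completion of $U$ for the norm
$$
\Big\|\sum d_\alpha e_\alpha\Big\|_\sigma={\max}_\alpha\,|d_\alpha|\,\theta^{|\alpha|}p^{-\sigma\cdot\alpha}.
$$
If $\sigma\le\sigma'$ there is a continuous inclusion $B_\sigma\subset B_{\sigma'}$. It is compact if $\sigma_i<\sigma'_i$ for all $i$.

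\subsection{Divided powers of level $m$}
Fix an integer $m\ge0$. For a multi-index $\alpha$ put $q_\alpha=(\lfloor\alpha_i/p^m\rfloor)_i$ and
$$
\ell(\alpha)=v(\alpha!)-v(q_\alpha!)=\sum_i\sum_{j=1}^m\lfloor\alpha_i/p^j\rfloor .
$$
The next lemma expresses the functoriality of Berthelot's divided power envelopes. We give the short proof.

\begin{lem}\label{pd}
If $\Phi$ is $(\mu,\tau)$-bounded, then for all $\beta$ and $\gamma$,
$$
v\Big(\frac{\beta!}{\gamma!}[T^\beta]\Phi^\gamma\Big)\ \ge\ \big(\mu\cdot\beta+\ell(\beta)\big)-\big(\tau\cdot\gamma+\ell(\gamma)\big).
$$
\end{lem}

\begin{proof}
After a finite extension of $K$ we can rescale the $T_j$ and the $\Phi_i$ so that $\mu=0$ and $\tau=0$. Then $\Phi_i\in\OO[\![T]\!]$. Let $P$ be the set of series $\sum a_\beta T^\beta$ with $q_\beta!\,a_\beta\in\OO$ for all $\beta$. It is a ring containing $\OO[\![T]\!]$, because $q_\beta+q_{\beta'}\le q_{\beta+\beta'}$. The assertion is that $\Phi^\gamma/q_\gamma!\in P$.

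Let $J$ be the set of $y\in P$ such that $y^n/n!\in P$ for all $n$. By the binomial theorem $J$ is an ideal of $P$. It contains $p$ and every $T_j^{p^m}$. Write $\Phi_i=\sum_jT_jf_j$ with $f_j\in\OO[\![T]\!]$. Then
$$
\Phi_i^{p^m}\equiv\sum_jT_j^{p^m}f_j^{p^m}\pmod{p\,\OO[\![T]\!]},
$$
so $\Phi_i^{p^m}\in J$. Hence $\Phi_i^{p^mq+r}/q!\in P$ for all $q,r\ge0$. Now take the product over $i$.
\end{proof}

\subsection{The graded ring}\label{graded}
Let $\sigma$ be strictly stable, with $\tau=\sigma+\eta\one$ stable. Take any $m$ so large that
$$
\varepsilon:=\eta-\frac1{p^m(p-1)}>0 .
$$
Define a function $w$ on $U$ by $w(\sum d_\alpha e_\alpha)=\min_\alpha\,(v(d_\alpha)+w(e_\alpha))$, where
\begin{equation}\label{defw}
w(e_\alpha)=\sigma\cdot\alpha+\frac{|\alpha|}{p^m(p-1)}+\ell(\alpha)=\tau\cdot\alpha+\ell(\alpha)-\varepsilon|\alpha| .
\end{equation}
We have $\sum_{j=1}^mp^{-j}=\frac{1-p^{-m}}{p-1}$, and therefore
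$$
0\le\sigma\cdot\alpha+\frac{|\alpha|}{p-1}-w(e_\alpha)\le dm .
$$
So the norm $p^{-w}$ is equivalent to $\|\cdot\|_\sigma$. Thus $w$ extends to $B_\sigma$ and defines a complete filtration on it, indexed by a discrete subgroup of $\Q$. We write $\bar x$ for the principal symbol of $x$.

\begin{prop}\label{grB}
The product of $U$ extends to $B_\sigma$ and satisfies $w(xy)\ge w(x)+w(y)$. The graded ring is commutative. With $\xi_{ij}=\bar e_{p^j\underline i}$ it is
$$
\gr B_\sigma=k[\bar\pi^{\pm1}]\,[\,\xi_{ij}:1\le i\le d,\ 0\le j\le m\,]\big/(\xi_{ij}^p:j<m).
$$
In particular $B_\sigma$ is a Noetherian Banach algebra satisfying the Auslander condition.
\end{prop}

\begin{proof}
Apply Lemma \ref{pd} to $\Phi=F$. Together with \eqref{struct} and \eqref{defw} it gives
$$
w(c^\gamma_{\alpha\beta}e_\gamma)\ge w(e_\alpha)+w(e_\beta)+\varepsilon\,(|\alpha|+|\beta|-|\gamma|).
$$
Only $\gamma$ with $|\gamma|\le|\alpha|+|\beta|$ occur, so the first assertion follows. As $\varepsilon>0$, the terms with $|\gamma|<|\alpha|+|\beta|$ vanish in the graded ring. Hence
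\begin{equation}\label{carry}
\bar e_\alpha\bar e_\beta=\begin{cases}\bar e_{\alpha+\beta}&\text{if }\ell(\alpha+\beta)=\ell(\alpha)+\ell(\beta),\\0&\text{otherwise.}\end{cases}
\end{equation}
The first case occurs exactly when, for each $i$, the addition of $\alpha_i$ and $\beta_i$ in base $p$ produces no carry from any of the lowest $m$ digits.

Write $\alpha_i=\sum_{j=0}^ma_{ij}p^j$ with $a_{ij}\in\N_0$ and $a_{ij}<p$ for $j<m$. Then \eqref{carry} gives $\bar e_\alpha=\prod\xi_{ij}^{a_{ij}}$, and $\xi_{ij}^p=0$ for $j<m$. The $\bar e_\alpha$ form a basis of $\gr B_\sigma$ over $\gr K=k[\bar\pi^{\pm1}]$, so we obtain the stated presentation. This ring is a complete intersection, hence Gorenstein, and (R1) and (R2) apply.
\end{proof}

The same estimate controls changes of coordinates.

\begin{lem}\label{auto}
Let $\Phi$ be a $(\tau,\tau)$-bounded tuple in $d$ variables. Then the endomorphism $\Phi_*$ of $U$ given by $(\Phi_*\lambda)(f)=\lambda(f\circ\Phi)$ is bounded for $\|\cdot\|_\sigma$.
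\end{lem}

\begin{proof}
We have $\Phi_*e_\beta=\sum_{|\gamma|\le|\beta|}\frac{\beta!}{\gamma!}([T^\beta]\Phi^\gamma)\,e_\gamma$. By Lemma \ref{pd} and \eqref{defw}, $w(\Phi_*e_\beta)\ge w(e_\beta)$.
\end{proof}

\section{Flatness and regularity}\label{flatreg}

\subsection{Flatness}

\begin{prop}\label{flat}
Let $\sigma\le\sigma'$ be strictly stable. Then $U\to B_{\sigma'}$ and $B_\sigma\to B_{\sigma'}$ are flat.
\end{prop}

\begin{proof}
Choose one $m$ that is large enough for both $\sigma$ and $\sigma'$, and let $w\le w'$ be the corresponding functions. Let $R$ be either $U$ or $B_\sigma$, and put
$$
C=\{x\in R:w'(x)\ge0\},\qquad B^\circ=\{x\in B_{\sigma'}:w'(x)\ge0\}.
$$
Then $C[1/p]=R$. Since $R$ is dense in $B_{\sigma'}$, we have $C/\pi^nC=B^\circ/\pi^nB^\circ$ for all $n$, so $B^\circ$ is the $\pi$-adic completion of $C$. By (R3) it suffices to prove that $C$ is Noetherian.

Put $u_\alpha=\pi^{n(\alpha)}e_\alpha$, where $n(\alpha)$ is the least integer for which $w'(u_\alpha)\ge0$. An element $\sum d_\alpha e_\alpha$ of $R$ lies in $C$ if and only if $d_\alpha e_\alpha\in\OO u_\alpha$ for all $\alpha$. Choose a positive multiple $M$ of $p^m$ such that $w'(e_{M\underline i})\in v(K^\times)$ for all $i$. Since $\ell(\alpha+M\underline i)=\ell(\alpha)+\ell(M\underline i)$, we get
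\begin{equation}\label{periodic}
n(\alpha+M\underline i)=n(\alpha)+n(M\underline i).
\end{equation}

Suppose $R=U$, and filter $C$ by the order $|\alpha|$. The graded ring is the subring $\bigoplus_\alpha\OO u_\alpha$ of the polynomial ring $\gr U$. In it $u_\alpha u_{M\underline i}=u_{\alpha+M\underline i}$, by \eqref{periodic}. So it is generated as an $\OO$-algebra by the $u_{M\underline i}$ and the finitely many $u_\alpha$ with all $\alpha_i<M$. It is therefore Noetherian, and so is $C$.

Suppose $R=B_\sigma$, and filter $C$ by $w$. The filtration is complete because $C$ is closed in $B_\sigma$. The graded ring is the subring $\bigoplus_\alpha k[\bar\pi]\bar u_\alpha$ of the commutative ring $\gr B_\sigma$. By \eqref{carry} and \eqref{periodic} we again have $\bar u_\alpha\bar u_{M\underline i}=\bar u_{\alpha+M\underline i}$. Hence $\gr C$ is a finitely generated $k$-algebra, and $C$ is Noetherian by (R1).
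\end{proof}

\subsection{Global dimension}
We regard $K$ as a $B_\sigma$-module through the augmentation $\sum d_\alpha e_\alpha\mapsto d_0$.

\begin{prop}\label{regular}
Let $\sigma$ be strictly stable and $B=B_\sigma$. Then $B$ is Auslander regular of global dimension $d$, and $\Ext^d_B(K,B)\neq0$.
\end{prop}

\begin{proof}
The tuple $(\sigma,\sigma)$ is strictly stable for the product of $F$ with its opposite law $F(Y,X)$. The algebras attached to this product are $U^e=U\otimes U^{\rm op}$ and $B^e=B\hot B^{\rm op}$. By Propositions \ref{grB} and \ref{flat}, $B^e$ is Noetherian and flat over $U^e$.

We claim that $B^e\otimes_{U^e}U=B$. Let $\mu:B^e\to B$ be multiplication and let $J=U^e\cap\ker\mu$. For $x\in U^e$ the element $x-\mu(x)\otimes1$ lies in $J$. The left ideal $B^eJ$ is closed by (R4), so by density it contains $x-\mu(x)\otimes1$ for every $x\in B^e$. Hence $B^eJ=\ker\mu$, which proves the claim.

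The $U^e$-module $U$ has the standard free resolution with terms $U\otimes\bigwedge^i\fg\otimes U$ \cite[Ch.~XIII]{CE56}. Applying $B^e\otimes_{U^e}-$ gives an exact sequence of Banach bimodules
\begin{equation}\label{bimod}
0\to B\hot{\textstyle\bigwedge^d}\fg\hot B\to\cdots\to B\hot\fg\hot B\to B\hot B\to B\to0 .
\end{equation}
Since $K$ is discretely valued, every continuous surjection of Banach spaces has a continuous linear section \cite[Sect.~10]{Sch02}. So for any Banach space $V$, the left module $B\hot V$ and the right module $V\hot B$ are projective with respect to continuous surjections of Banach modules. In particular \eqref{bimod} splits as a complex of right Banach modules.

Let $M$ be a finitely generated left $B$-module. Applying $-\hot_BM$ to \eqref{bimod} gives a resolution of $M$ of length $d$ by the projective Banach modules $B\hot(\bigwedge^i\fg\otimes M)$. A resolution of $M$ by finite free modules is also a projective resolution by Banach modules. The two are therefore homotopy equivalent through continuous maps. Apply continuous $\Hom_B(-,N)$, where $N$ is finitely generated. By (R4) we find that $\Ext^i_B(M,N)=0$ for $i>d$. So $B$ has global dimension at most $d$, and it is Auslander regular by Proposition \ref{grB}.

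Finally, $B\fg$ is closed, and it is dense in the augmentation ideal of $B$ because it contains that of $U$. Thus $B\otimes_UK=K$, and flatness gives
$$
\Ext^i_B(K,B)=\Ext^i_U(K,U)\otimes_UB .
$$
The right side vanishes for $i\ne d$, by Poincar\'e duality for $\fg$. A nonzero finitely generated module of finite projective dimension $n$ has $\Ext^n_B(-,B)\ne0$. Hence $K$ has projective dimension $d$ and $\Ext^d_B(K,B)\ne0$.
\end{proof}

\section{Saturated groups}\label{saturated}

\subsection{Group laws on the unit polydisc}
Let $\G$ be a dagger group with underlying space $\Sp(K\la Z_1,\ldots,Z_d\ra^\dagger)$ and identity at the origin. The series $F_i=\Delta(Z_i)$ form a formal group law, and $U$ is a subalgebra of $D^\dagger(\G)$.

\begin{prop}\label{polydisc}
Let $\delta\in\Q_{>0}^d$ and $t_0>0$, and suppose that $t\delta$ is stable for all rational $t\in(0,t_0]$. Fix a rational $\eta$ with $0<\eta<\min_i\delta_i$, and put $\sigma(t)=t(\delta-\eta\one)$. Then
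$$
D^\dagger(\G)\simeq{\varprojlim}_{t\to0}\,B_{\sigma(t)},
$$
and any sequence of rationals in $(0,t_0]$ decreasing to $0$ gives a Fr\'echet-Stein structure.
\end{prop}

\begin{proof}
Each $\sigma(t)$ is strictly stable, and its entries are positive and decrease to $0$ with $t$. Attach to $\lambda\in D^\dagger(\G)$ the series $\sum_\alpha\frac{\lambda(Z^\alpha)}{\alpha!}e_\alpha$. Legendre's formula gives $1\le|n!|\,\theta^{-n}\le p(n+1)$ for all $n\in\N_0$. Polynomial factors in $\alpha$ are absorbed by a small change of $r$ or $t$. So the norms \eqref{strong} and the norms $\|\cdot\|_{\sigma(t)}$ define the same space of series with the same topology. The subalgebra $U$ is dense, so the products agree. Now apply Propositions \ref{grB} and \ref{flat}.
\end{proof}

\subsection{Proof of Theorem \ref{mainone}}
Let $(G,\omega)$ be saturated. Its group law is defined by
$$
(g_1^{x_1}\cdots g_d^{x_d})(g_1^{y_1}\cdots g_d^{y_d})=g_1^{F_1(x,y)}\cdots g_d^{F_d(x,y)}.
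$$
Put $\delta_i=\omega(g_i)-\frac1{p-1}>0$. By \cite[Rem.~5.3 and (6.2)]{LSS}, which build on \cite[Prop.~29.2, Rem.~29.3]{Sch11}, the coefficients of $F_i$ satisfy
$$
v([X^\alpha Y^\beta]F_i)\ge0\qquad\text{and}\qquad v([X^\alpha Y^\beta]F_i)\ge\delta\cdot(\alpha+\beta)-\delta_i .
$$
A convex combination of these inequalities shows that $t\delta$ is stable for all rational $t\in[0,1]$. So Proposition \ref{polydisc} applies with $t_0=1$ and $\eta=c-\frac1{p-1}$. With this choice $\sigma(t)_i=t(\omega(g_i)-c)$.

Fix $t$, put $B=B_{\sigma(t)}$, and choose $m$ and $w$ as in Section \ref{graded}.

\begin{lem}\label{symbol}
The principal symbol of $\bb^\alpha$ in $\gr B$ is $\bar e_\alpha$.
\end{lem}

\begin{proof}
Evaluating on monomials, we find
$$
\frac{b_i^n}{n!}=\sum_{h\ge n}S(h,n)\,\frac{e_{h\underline i}}{h!},
$$
where the Stirling numbers $S(h,n)$ are integers and $S(n,n)=1$. By \eqref{defw},
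$$
w(e_{h\underline i}/h!)=\nu h-v(\lfloor h/p^m\rfloor!),\qquad\text{where }\ \nu=\sigma(t)_i+\frac1{p^m(p-1)}.
$$
Let $n\le p^m$ and $h>n$. Since $v(q!)\le\frac{q-1}{p-1}$ for $q\ge1$, we have
$$
v(\lfloor h/p^m\rfloor!)\le\frac{h-n}{p^m(p-1)}<\nu(h-n).
$$
So the term $h=n$ strictly dominates, and $b_i^{p^j}$ has symbol $\xi_{ij}$ for $j\le m$. With $a_{ij}$ as in the proof of Proposition \ref{grB}, the element $\bb^\alpha$ is an ordered product of the powers $(b_i^{p^j})^{a_{ij}}$. The product of their symbols is $\prod\xi_{ij}^{a_{ij}}=\bar e_\alpha$. As this is nonzero, it is the symbol of $\bb^\alpha$.
\end{proof}

The filtration on $B$ is complete and discretely indexed. By the lemma, every element of $B$ is therefore uniquely a convergent sum $\sum d_\alpha\bb^\alpha$, and
$$
w\Big(\sum d_\alpha\bb^\alpha\Big)={\min}_\alpha\,(v(d_\alpha)+w(e_\alpha)).
$$
Hence $B=D_{(t)}$. Parts (1) and (2) of the theorem now follow from Propositions \ref{grB}, \ref{flat}, \ref{regular} and \ref{polydisc}.

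For part (3), let $\Lambda=\OO[\![G]\!]$, so that $K[\![G]\!]=\Lambda[1/p]$. The ring $\Lambda$ consists of all series $\sum d_\alpha\bb^\alpha$ with $d_\alpha\in\OO$. Since $w(e_\alpha)\to\infty$, it is a closed subring of $B$. Its graded ring is
$$
\gr\Lambda={\bigoplus}_\alpha k[\bar\pi]\bar e_\alpha=k[\bar\pi][\xi_{ij}]/(\xi_{ij}^p:j<m).
$$
This ring is Noetherian and $\gr B=(\gr\Lambda)[\bar\pi^{-1}]$. By (R1), $K[\![G]\!]$ is Noetherian and every $D_{(t)}$ is flat over it.

We pass to the limit as in \cite[Thm.~4.11]{ST03}. Write $D=D^\dagger(G,K)$, and let $J$ be a left ideal of $K[\![G]\!]$. The kernel $N$ of $D\otimes_{K[\![G]\!]}J\to D$ is coadmissible, being the kernel of a map of finitely presented modules. Each $D_{(t)}$ is flat over $D$ \cite[Rem.~3.2]{ST03} and over $K[\![G]\!]$. So $D_{(t)}\otimes_DN=0$ for all $t$, and hence $N=0$. Right ideals are treated in the same way. \qed

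\section{Arbitrary affinoid dagger groups}\label{general}

In this section $\G=\Sp(A)$ is an affinoid dagger group of dimension $d$ over $K$. It is smooth, since by Cartier's theorem its completed local ring at the identity is a power series ring.

\subsection{The reduction}\label{reduction}
Fix an algebraic closure $\bar K$, with residue field $\bar k$. For a finite extension $L/K$, let $\cA_L$ be the ring of power-bounded elements of $\hat A\otimes_KL$, and let $\tilde A_L=\cA_L/\pi_L\cA_L$. By the reduced fibre theorem \cite[Thm.~1.3]{BLR95}, we can choose $L$ so that $\cA_L$ is topologically of finite type over $\OO_L$ and $\tilde A_L$ is geometrically reduced.

A flat $\OO_L$-algebra topologically of finite type with reduced special fibre contains all power-bounded elements of its generic fibre. This has two consequences. First, $\cA_{L'}=\cA_L\otimes_{\OO_L}\OO_{L'}$ for every finite extension $L'/L$. Second, $\Delta$ maps $\cA_L$ into $\cA_L\hot\cA_L$. So $\cA_L$ defines a flat formal group scheme. Its special fibre is geometrically reduced, so it is smooth.

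\begin{defn}
The \emph{reduction} of $\G$ is the smooth affine group $\widetilde\G=\Spec(\tilde A_L\otimes_{k_L}\bar k)$. We denote its identity component by $H$.
\end{defn}

The reduction does not depend on $L$, and $\Gal(\bar K/K)$ acts on it semilinearly. From now on $L$ denotes a sufficiently large finite Galois extension of $K$, which we enlarge when necessary. In particular every component of $\widetilde\G$ has a point over $k_L$. These points lift to $\G(L)$ by smoothness. The idempotents of $\tilde A_L$ lift to $\cA_L$, and they lie in $A\otimes_KL$ by (D2). Thus
\begin{equation}\label{components}
\G_L=h_1\G_L^0\sqcup\cdots\sqcup h_s\G_L^0,\qquad h_j\in\G(L),\quad h_1=1,
\end{equation}
where the identity component $\G^0_L=\Sp(A^0)$ has reduction $H$.

\subsection{Tori are an obstruction}

\begin{prop}\label{torus}
If $H$ is not unipotent, then the topology of $D^\dagger(\G)$ is not defined by submultiplicative seminorms.
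\end{prop}

\begin{proof}
The property in question passes from $D^\dagger(\G)$ to $D^\dagger(\G_L)=D^\dagger(\G)\otimes_KL$. So we may assume $L=K$ and drop the subscripts. A smooth connected affine group that is not unipotent contains a nontrivial torus \cite[11.5]{Bor91}. After enlarging $K$ we therefore have a surjection of Hopf algebras $\tilde\iota:\tilde A\to k[z,z^{-1}]$.

By smoothness $\tilde\iota$ lifts to an algebra map $\cA\to\OO\la z,z^{-1}\ra$. By (D3) there is then an algebra map
$$
\iota:A\to K\la z,z^{-1}\ra^\dagger
$$
whose reduction is $\tilde\iota$. It need not respect comultiplication. Choose generators $x_1,\ldots,x_n\in A\cap\cA$ as in \eqref{strong}, with $\tilde\iota(x_1)=z$. For $j\ge1$ define $\lambda_j\in D^\dagger(\G)$ by $\lambda_j(f)=[z^j]\iota(f)$.

We first show that $\lambda_j\to0$. For $\rho>1$ consider the submultiplicative norm $\|\sum a_iz^i\|_\rho=\sup|a_i|\rho^{|i|}$. As $\rho\to1$, each $\|\iota(x_i)\|_\rho$ tends to a limit that is at most $1$. Given $r>1$, we can thus choose $\rho>1$ with $\|\iota(x_i)\|_\rho\le r$ for all $i$. Then $|\lambda_j(x^\alpha)|\le r^{|\alpha|}\rho^{-j}$, that is, $|\lambda_j|_r\le\rho^{-j}$.

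Next, $\lambda_j$ extends to a map $\cA\to\OO$, and convolution of such maps is compatible with reduction. Let $N\ge1$. Since $\tilde\iota$ respects comultiplication, $\lambda_j^N(x_1^j)$ reduces to the coefficient of $z_1^j\cdots z_N^j$ in $(z_1\cdots z_N)^j$, which is $1$. Hence $|\lambda_j^N|_2\ge2^{-j}$.

Suppose there is a continuous submultiplicative seminorm $q$ with $|\cdot|_2\le Cq$. Then $2^{-j}\le Cq(\lambda_j)^N$ for all $N$. So $q(\lambda_j)\ge1$ for all $j$, which contradicts $\lambda_j\to0$.
\end{proof}

\subsection{Invariant weights on a unipotent group}
In the other direction we need weights $\delta$ as in Proposition \ref{polydisc}. They must also be compatible with the Galois group and the group of components.

\begin{lem}\label{weights}
Let $\Spec(R)$ be a smooth connected unipotent group of dimension $d$ over $\bar k$. Let $V\subset R$ be a finite-dimensional subcoalgebra that contains $1$ and generates $R$. Then $R=\bar k[z_1,\ldots,z_d]$ for certain $z_i$ vanishing at the identity, and there is $\delta\in\Q_{>0}^d$ with the following properties. If $\deg$ is the weighted degree on $R$ and on $R\otimes R$ in which $z_i$ has weight $\delta_i$, then
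\begin{itemize}
\item[(1)] $\deg\Delta(f)\le\deg f$ for all $f\in R$;
\item[(2)] $\deg\gamma(f)=\deg f$ for every semilinear Hopf algebra automorphism $\gamma$ of $R$ with $\gamma(V)=V$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: a degree function.} Let $V_0\subset V_1\subset\cdots$ be the coradical filtration of $V$ \cite[Ch.~IX]{Swe69}. It is exhaustive, is preserved by every $\gamma$ as in (2), and satisfies $\Delta(V_j)\subset\sum_{a+b=j}V_a\otimes V_b$. Unipotence gives $V_0=\bar k$.

Let $\cR\subset R[T]$ be the graded subalgebra generated by the spaces $V_jT^j$. It is finitely generated, contains $T$, has degree zero part $\bar k$, and satisfies $\cR[T^{-1}]=R[T^{\pm1}]$. Its normalization $\cR'$ is finite over $\cR$, and it lies in $R[T]$ because $R$ is normal. Let $u_1,\ldots,u_l$ be the valuations attached to the height one primes of $\cR'$ containing $T$. For $f\in R$ put
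$$
\deg f={\max}_j\big(-u_j(f)/u_j(T)\big).
$$
Then
$$
\deg(f+g)\le\max(\deg f,\deg g),\qquad\deg(fg)\le\deg f+\deg g,\qquad\deg f^n=n\deg f .
$$
Since $\cR'$ is normal and $\cR'[T^{-1}]=R[T^{\pm1}]$, for $n\in\Z$ we have $fT^n\in\cR'$ if and only if $\deg f\le n$. It follows that on $R\setminus\{0\}$ the function $\deg$ takes values in $\frac1N\N_0$ for some $N$. It also follows that $\deg$ is determined by $\cR'$, so it satisfies (2).

\emph{Step 2: its graded ring.} The ring
$$
\mathcal S={\bigoplus}_{n\ge0}\{f\in R:\deg f\le n/N\}\,T^{n/N}
$$
is integral over $\cR$, since the $N$-th powers of its homogeneous elements lie in $\cR'$. It is contained in a finite extension of the fraction field of $\cR$, so it is finite over $\cR$. Thus $\gr R=\mathcal S/T^{1/N}\mathcal S$ is finitely generated. Its degree zero part is a finite-dimensional domain, hence equal to $\bar k$.

The identity $\deg f^n=n\deg f$ says that $\gr R$ is reduced. As $\bar k$ is algebraically closed, $\gr R\otimes\gr R$ is reduced too. So the same identity holds for the tensor product filtration on $R\otimes R$, whose degree function we also denote by $\deg$.

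\emph{Step 3: comultiplication.} If $aT^n\in\cR$, then $\deg\Delta(a)\le n$, by the property of the $V_j$. To prove (1) for $f\ne0$, we may replace $f$ by $f^N$ and assume that $n=\deg f$ is an integer. Then $fT^n$ is integral over $\cR$, so there is an equation
$$
f^r+a_1f^{r-1}+\cdots+a_r=0\qquad\text{with } a_iT^{ni}\in\cR .
$$
Apply $\Delta$. If $\deg\Delta(f)>n$, the first term has strictly larger degree than all the others, which is impossible.

\emph{Step 4: coordinates.} By Step 3, $\gr R$ is a graded bialgebra with degree zero part $\bar k$, and hence a Hopf algebra. It is reduced and finitely generated, so it is smooth. Let $\mathfrak m$ be its ideal of elements of positive degree. Homogeneous lifts of a basis of $\mathfrak m/\mathfrak m^2$ generate $\gr R$, and by smoothness they are algebraically independent. Lift them to elements $z_i\in R$ vanishing at the identity, and put $\delta_i=\deg z_i$. Then the monomials $z^\alpha$ form a basis of $R$, and $\deg$ is the weighted degree.
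\end{proof}

\subsection{Proof of Theorem \ref{maintwo}}
The implication (a)$\Rightarrow$(b) follows by rescaling the seminorms, and (b)$\Rightarrow$(c) is Proposition \ref{torus}. If (d) holds, then $H$ is isomorphic to affine space as a variety. Such a group is unipotent by a theorem of Lazard \cite{Laz55}, which gives (c). It remains to deduce (d), (a) and the final assertion from (c). So assume that $H=\Spec(R)$ is unipotent.

\emph{Step 1: coordinates on $\G_L^0$.} Choose a finite-dimensional subcoalgebra of $\tilde A_L$ that contains $1$ and generates $\tilde A_L$. Adding its conjugates, we may assume that it is stable under $\Gal(L/K)$. Let $V$ be the $\bar k$-span of its image in $R$. Subcoalgebras are stable under left and right translations. Hence $V$ is stable under conjugation by $\widetilde\G(\bar k)$, and it is also stable under $\Gal(\bar K/K)$.

Take $z_i$ and $\delta$ from Lemma \ref{weights}, and enlarge $L$ so that the $z_i$ are defined over $k_L$. Lift them to power-bounded elements $Z_i\in A^0$ vanishing at the identity. The map from $\OO_L\la Z\ra$ to the ring of power-bounded elements of $\hat A^0$ is bijective modulo $\pi_L$, hence bijective. By (D1) we get $A^0=L\la Z_1,\ldots,Z_d\ra^\dagger$. This proves (d).

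\emph{Step 2: stable radii.} Let $f\in L\la T_1,\ldots,T_n\ra^\dagger$ have integral coefficients. Suppose its reduction has degree at most $a>0$ for positive weights $\mu$. We claim that for all sufficiently small $t>0$,
\begin{equation}\label{smallt}
v([T^\beta]f)\ge t(\mu\cdot\beta-a)\qquad\text{for all }\beta .
\end{equation}
This is clear when $\mu\cdot\beta\le a$. The remaining coefficients have positive valuation. By overconvergence, all but finitely many of them have valuation at least $\kappa|\beta|$, for some $\kappa>0$. After decreasing $\kappa$ this holds for all of them, and the claim follows.

Apply \eqref{smallt} to $F_i=\Delta(Z_i)$. By Lemma \ref{weights}(1), $t\delta$ is stable for small $t$. So Proposition \ref{polydisc} gives
$$
D^\dagger(\G^0_L)=\varprojlim B_t,\qquad B_t:=B_{\sigma(t)}.
$$

Now let $\gamma$ be one of the finitely many automorphisms of $A^0$ given by an element of $\Gal(L/K)$ or by conjugation with some $h_j^{\pm1}$. By Lemma \ref{weights}(2) and \eqref{smallt}, the tuple $\Phi=(\gamma^{-1}Z_i)_i$ is $(t\delta,t\delta)$-bounded for small $t$. On distributions, $\gamma$ acts as $\Phi_*$, followed in the Galois case by the isometric action on the coefficients $d_\alpha$. By Lemma \ref{auto}, all these $\gamma$ extend to continuous automorphisms of $B_t$. From now on $t$ is small enough for this to hold.

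\emph{Step 3: the components.} Write $[h]$ for the Dirac distribution at $h$. By \eqref{components},
$$
D^\dagger(\G_L)={\bigoplus}_j\,[h_j]D^\dagger(\G_L^0).
$$
Let $\cB_t=\bigoplus_j[h_j]B_t$ be the completion for the maximum of the norms on the summands. If $h_ih_j=h_lu$ with $u\in\G_L^0(L)$, then
$$
[h_i]\lambda\cdot[h_j]\mu=[h_l]\cdot[u]\,([h_j]^{-1}\lambda[h_j])\,\mu .
$$
By Step 2 this product is continuous. So $\cB_t$ is a Banach algebra, and it is a crossed product of $B_t$ with the finite group of components. In particular it is Noetherian. For $t\le t'$ we have
$$
\cB_{t'}=B_{t'}\otimes_{B_t}\cB_t=\cB_t\otimes_{B_t}B_{t'},
$$
so $\cB_t\to\cB_{t'}$ is flat.

Since the characteristic is zero, $\cB_t$ has the same global dimension $d$ as $B_t$ \cite[Thm.~7.5.6]{MR01}. Projection to the summand $j=1$ identifies $\cB_t$ with $\Hom_{B_t}(\cB_t,B_t)$. This gives isomorphisms of $B_t$-modules
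$$
\Ext^i_{\cB_t}(M,\cB_t)\simeq\Ext^i_{B_t}(M,B_t)
$$
for all left or right $\cB_t$-modules $M$. By Proposition \ref{regular}, $\cB_t$ is therefore Auslander regular, and $\Ext^d_{\cB_t}(L,\cB_t)\ne0$.

\emph{Step 4: descent to $K$.} An element $\gamma\in\Gal(L/K)$ sends $[h_j]\lambda$ to $[h_l][u]\gamma(\lambda)$, where $\gamma(h_j)=h_lu$ with $u\in\G^0_L(L)$. So the Galois group acts continuously and semilinearly on $\cB_t$. Let $E_t$ be the algebra of invariants. Then $E_t\otimes_KL=\cB_t$ by Galois descent. Averaging over the Galois group shows that $D^\dagger(\G)$ is dense in $E_t$, and we have $D^\dagger(\G)=\varprojlim E_t$.

The functor $-\otimes_KL$ is faithfully flat and commutes with $\operatorname{Tor}$ and $\Ext$. Hence $E_t$ is Noetherian and Auslander regular of global dimension at most $d$, and the transition maps are flat. Moreover $\Ext^d_{E_t}(K,E_t)\ne0$, so the global dimension equals $d$. For $t<t'$ the map $E_t\to E_{t'}$ is compact, because $B_t\to B_{t'}$ is. This proves (a) and the final assertion. \qed

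\section{Examples and an application}\label{examples}

\subsection{Examples}

\begin{exmp}\label{iwahori}
Let $E/\Q_p$ be a finite extension with ramification index $e$. Let $\mathfrak P\subset M_n(\OO_E)$ consist of the matrices whose reduction is strictly upper triangular. Then $I=1+\mathfrak P$ is the pro-$p$ Iwahori subgroup of $\GL_n(E)$. Use a $\Z_p$-basis of $\mathfrak P$ as coordinates. The group law $M+M'+MM'$ is polynomial with integral coefficients. The inverse $\sum_{j\ge1}(-M)^j$ is overconvergent, because $\mathfrak P^{ne+1}=p\mathfrak P$.

We obtain a dagger group on the unit polydisc whose group of $\Q_p$-points is $I$. An $\OO_E$-basis gives an $E$-analytic version over any $K\supset E$. By Theorem \ref{maintwo}, both distribution algebras are Fr\'echet-Stein for all $p$, $n$ and $E$, even when $I$ has torsion.

In contrast, the natural dagger groups with points $\GL_n(\OO_E)$, or the full Iwahori subgroup, contain a torus in their reduction. Their distribution algebras are not Fr\'echet-Stein.
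\end{exmp}

\begin{exmp}\label{heis}
Let $p\ge5$, and let $G$ be the group of upper unitriangular $3\times3$ matrices over $\Z_p$. It has a saturated $p$-valuation for which the elementary matrices $g_1,g_2,g_3$ (with $g_3$ central) form an ordered basis with values $\frac12,\frac12,1$. The elements $X_i=e_{\underline i}$ satisfy $[X_1,X_2]=X_3$ and $X_i^n=e_{n\underline i}$.

Let $q$ be a continuous multiplicative norm on $D^\dagger(G,K)$. Then $q(X_i)^n\le C\theta^n$ for all $n$, so $q(X_i)\le\theta$. The commutator relation gives $q(X_3)\le\theta^2$. Choose $a_n\in K$ with $|a_n|$ within a constant factor of $\theta^{-3n/2}$. Then $a_nX_3^n\to0$ for every such $q$, while $\|a_nX_3^n\|_{\sigma(t)}\to\infty$ for small $t$. So no family of multiplicative norms defines the topology of $D^\dagger(G,K)$. This is why graded rings with zero divisors are needed in Section \ref{banach}.
\end{exmp}

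\subsection{Admissible representations}
Let $K/\Q_p$ be finite and let $G$ be saturated. By \cite[Sect.~9]{LSS}, strong duality is an anti-equivalence between overconvergent $G$-representations of compact type and continuous $D^\dagger(G,K)$-modules on nuclear Fr\'echet spaces. Call such a representation \emph{admissible} if its dual is a coadmissible module with its canonical topology.

\begin{cor}
Admissible overconvergent representations of $G$ form an abelian category, anti-equivalent to the category of coadmissible $D^\dagger(G,K)$-modules.
\end{cor}

\begin{proof}
By Theorem \ref{mainone} and \cite[Sect.~3]{ST03}, the coadmissible modules form an abelian category. Each is a continuous module on a Fr\'echet space $M=\varprojlim M_t$, where $M_t$ is finitely generated over $D_{(t)}$, and all module maps between them are continuous. For $t<t'$ the map $M_t\to M_{t'}$ is induced on quotients by a compact map $D_{(t)}^r\to D_{(t')}^r$, so it is compact. Hence $M$ is nuclear, and it is the dual of an overconvergent representation.
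\end{proof}

\end{document}
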